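\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[noadjust]{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title[The square-root deficit in prescribed-order subdigraphs]{A short proof of the square-root deficit in prescribed-order subdigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\alpha>1$, let $d_T(\alpha,s)$ be the largest minimum out-degree that can always be achieved on $n$ vertices of a tournament of order $\lfloor\alpha n\rfloor$ and minimum out-degree at least $s$. Answering a question of Steiner, Chen and Wang proved that $s/\alpha-d_T(\alpha,s)=\Theta_\alpha(\sqrt s)$. Their proof rests on McKay's enumeration of regular tournaments and on repeated use of the Lovett--Meka partial-colouring theorem.

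We give a short, self-contained proof that needs neither tool. The lower bound comes from a tournament built out of independent random choices, each of which keeps the degrees balanced. The upper bound comes from applying the first and second derivative tests at a minimum of one explicit function. The latter argument works in every digraph, so it also reproves a recent theorem of Hao, Liu and Xu.
\end{abstract}

\maketitle

\section{Introduction}

Alon \cite{Alon} asked in 2006 how much of the minimum out-degree of a digraph can be kept on half of its vertices. Write $d(s)$ for the largest integer $d$ with the following property: for all $n$, a digraph of order $2n$ and minimum out-degree at least $s$ always has a subdigraph of order $n$ and minimum out-degree at least $d$. A random half of the vertices contains about half of a typical out-neighbourhood, so one compares $d(s)$ with $s/2$ and calls the difference the \emph{deficit}. Alon bounded the deficit by $O(\sqrt{s\log s})$ and raised the following question.

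\begin{question}[\cite{Alon}]\label{q:alon}
How large is $s/2-d(s)$? Is it bounded?
\end{question}

For degree-constrained partitions of undirected graphs we refer to Lov\'asz \cite{Lovasz} and Stiebitz \cite{Stiebitz}, and for bisections of tournaments to \cite{Yang,ABB}.

Steiner \cite{Steiner} showed that the deficit is unbounded: iterated blow-ups of the cyclic triangle have deficit $\Omega(\log s)$. He also considered the parameter $d_T(s)$ obtained by allowing only tournaments as hosts. A theorem of Alon, Bang-Jensen and Bessy \cite{ABB} gives $s/2-d_T(s)=O(\sqrt s)$, and Steiner asked whether this is sharp.

\begin{question}[\cite{Steiner}]\label{q:steiner}
Does $s/2-d_T(s)$ have order $\sqrt s$?
\end{question}

Both parameters make sense for any real ratio $\alpha>1$. Replacing the order $2n$ of the host by $\lfloor\alpha n\rfloor$ defines $d(\alpha,s)$ and $d_T(\alpha,s)$, and clearly $d(\alpha,s)\le d_T(\alpha,s)$. Chen \cite{Chen} obtained a logarithmic deficit for integer $\alpha$. Chen and Wang \cite{CW} then answered Question~\ref{q:steiner} for all ratios.

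\begin{theorem}[Chen and Wang \cite{CW}]\label{thm:main}
If $\alpha>1$ is a fixed real number, then $\frac{s}{\alpha}-d_T(\alpha,s)=\Theta_\alpha(\sqrt s)$.
\end{theorem}

Very recently, Hao, Liu and Xu \cite{HLX} extended the upper bound to all digraphs. Combined with the lower bound of Chen and Wang, this determines the order of the deficit in Question~\ref{q:alon}.

\begin{theorem}[Hao, Liu and Xu \cite{HLX}]\label{thm:digraph}
If $\alpha>1$ is a fixed real number, then $\frac{s}{\alpha}-d(\alpha,s)=\Theta_\alpha(\sqrt s)$.
\end{theorem}

The lower bound in \cite{CW} estimates the number of tournaments with a given out-degree vector and compares it with McKay's asymptotic formula for the number of regular tournaments \cite{McKay}. The upper bounds in \cite{CW} and \cite{HLX} apply the Lovett--Meka partial-colouring theorem \cite{LM} in rounds and add up the errors over all scales. In \cite{HLX} each round also involves a random transversal, following Matou\v{s}ek \cite{Matousek}.

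In this paper, we give a simpler proof of Theorem~\ref{thm:main}, which yields Theorem~\ref{thm:digraph} at no extra cost. We show that for some $c_\alpha>0$ and all large $s$,
\begin{equation}\label{eq:main}
\frac s\alpha-71\sqrt s\le d(\alpha,s)\le d_T(\alpha,s)\le\frac s\alpha-c_\alpha\sqrt s .
\end{equation}
The proof uses only standard bounds on binomial coefficients, Bessel's inequality and elementary calculus. It involves no enumeration theorem and no rounds of partial colouring. It quotes no discrepancy theorem, whether Spencer's \cite{Spencer} or the recent solution of the Koml\'os conjecture \cite{GFL,KL}.

Section~\ref{sec:overview} describes the two arguments and the earlier ideas on which they draw. Section~\ref{sec:proof} contains the proofs, beginning with the lower bound on the deficit.

\section{Overview of the proof of Theorem~\ref{thm:main}}\label{sec:overview}

We use $N^+(v)$ for the out-neighbourhood of a vertex $v$, $\delta^+(D)$ for the minimum out-degree of a digraph $D$, and $D[X]$ for the subdigraph induced by $X$. For a vector $x\in\mathbb R^V$ and a set $A\subseteq V$, put $x(A)=\sum_{u\in A}x_u$.

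\subsection{The lower bound on the deficit}

We group $M$ vertices into pairs and give each pair a large set of other vertices, called its window. Each pair cuts its window into two random halves. One vertex of the pair dominates the first half, and the other dominates the second. All out-degrees are then within $1$ of $M/2$, whatever the outcome. On the other hand, given a set $X$ whose density is bounded away from $0$ and $1$, we can find $\Omega(M)$ vertices of $X$ and reveal their out-degrees in $X$ one at a time, so that each takes any given value with conditional probability $O(1/\sqrt M)$.

From here we finish as Chen and Wang \cite{CW} do: a subtournament with small deficit has few possible out-degree vectors, and a union bound applies. The difference lies in the random model, whose independence replaces the enumeration. Adding two vertices with opposite neighbourhoods is a familiar way to extend a regular tournament, and our windows follow a cyclic triangle, as in Steiner's construction \cite{Steiner}. A different random model with built-in balance is due to Adler, Alon and Ross \cite{AAR}.

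\subsection{The upper bound on the deficit}

We regard $x\in[0,1]^V$ as a fractional vertex set and minimize a sum of three terms. The first is a barrier that keeps every $x(N^+(v))$ large, the second penalizes excess size, and the third is a concave penalty for being fractional. At a minimum, the first derivative test bounds the slope of the barrier along the fractional coordinates. If there are many such coordinates, this bound produces a direction in which the concave term outweighs the curvature of the barrier, contradicting the second derivative test. So there are few of them, and we round them all up.

The barrier, the freezing of the tightest constraints, and the averaging over the remaining directions come from the discrepancy algorithms of Bansal, Laddha and Vempala \cite{BLV} and Pesenti and Vladu \cite{PV}; see also \cite{BSS,LRR}. Those algorithms walk through the cube in small steps. Here a concave penalty, a standard device in integer programming, takes the place of the walk. Related arguments appear in work of Friedland \cite{Friedland}, who minimizes a barrier over a section of the cube, and of Kathuria \cite{Kathuria}, who derives negative curvature from the failure of other local moves. Accepting $O(|V|/\sqrt s)$ extra vertices, and paying for them by lowering the initial density, is the strategy of \cite{Matousek,HLX}.

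\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The lower bound: a tournament built from random halves}

The aim of this subsection is the last inequality in \eqref{eq:main}.

\begin{proposition}\label{prop:lower}
For each real $\alpha>1$ there is $c_\alpha>0$ such that $d_T(\alpha,s)\le s/\alpha-c_\alpha\sqrt s$ for all sufficiently large $s$.
\end{proposition}

Let $M$ be a positive multiple of $6$. Divide $M$ vertices into blocks $V_1,V_2,V_3$ of equal size, with indices taken modulo $3$. Divide each block into pairs, and order the pairs within each block. The \emph{window} $W_P$ of a pair $P\subseteq V_i$ is the union of $V_{i+1}$ and the pairs that come after $P$ in $V_i$. Of any two distinct pairs, exactly one lies in the window of the other.

Independently for each pair $P=\{a,b\}$, choose a uniformly random subset $H_a$ containing half of $W_P$, and put $H_b=W_P\setminus H_a$. Add the arcs
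\[
a\to w\to b\quad(w\in H_a),\qquad\qquad b\to w\to a\quad(w\in H_b).
\]
Orient the edge inside each pair in a fixed way, and call the resulting tournament $R$. A vertex of $P$ dominates half of $W_P$, as well as one vertex of every pair whose window contains $P$. Hence we always have
\begin{equation}\label{eq:degree}
\delta^+(R)\ge M/2-1.
\end{equation}

We need one estimate for a random half.

\begin{lemma}\label{lem:half}
Let $W$ be a set of even size with at least $r\ge1$ elements in a set $X$ and at least $r$ elements outside $X$. If $H$ is a uniformly random half of $W$, then $\Pr(|H\cap X|=t)\le2/\sqrt r$ for every integer $t$.
\end{lemma}

\begin{proof}
Put $a=|W\cap X|$, $b=|W\setminus X|$ and $w=a+b$. The standard bounds $\binom mj\le2^m/\sqrt m$ and $\binom w{w/2}\ge2^w/\sqrt{2w}$ give
\[
\Pr(|H\cap X|=t)=\frac{\binom at\binom b{w/2-t}}{\binom w{w/2}}\le\sqrt{\frac{2w}{ab}}=\sqrt{\frac2a+\frac2b}\le\frac2{\sqrt r}.\qedhere
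\]
\end{proof}

The next lemma shows that a fixed set is very unlikely to have small deficit.

\begin{lemma}\label{lem:fixed}
For each $\varepsilon>0$ there is $\gamma>0$ such that, if $M$ is sufficiently large, every fixed vertex set $X$ with $\varepsilon M\le|X|\le(1-\varepsilon)M$ satisfies
\[
\Pr\left(\delta^+(R[X])\ge\frac{|X|}2-\gamma\sqrt M\right)<2^{-M}.
\]
\end{lemma}

\begin{proof}
Put $N=|X|$, $K=13/\varepsilon$, $r=\lceil M/K\rceil$ and $\gamma=2^{-K}K^{-3/2}/12$. For large $M$, both $N$ and $M-N$ are at least $12r$.

The three numbers $|X\cap V_i|$ have mean $N/3$. Going around the cycle, we therefore find an index $i$ with
\[
|X\cap V_i|\ge N/3\ge|X\cap V_{i+1}|.
\]
Thus $X$ meets at least $2r$ pairs of $V_i$. Let $P_1,\dots,P_r$ be the first $r$ of these, in order, and pick $v_j\in P_j\cap X$. Each window $W_{P_j}$ has at least $r$ vertices in $X$, from the next $r$ such pairs. It also has at least $(M-N)/3\ge r$ vertices outside $X$, from $V_{i+1}$.

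Reveal the choices of all pairs other than $P_1,\dots,P_r$, and then those of $P_1,\dots,P_r$ in turn. Since $P_j$ lies outside the windows of $P_{j+1},\dots,P_r$, the out-degree $d_j$ of $v_j$ in $R[X]$ is known once the choice of $P_j$ is revealed. It equals $|H_{v_j}\cap X|$ plus a number determined by the earlier choices. By Lemma~\ref{lem:half}, the vector $(d_1,\dots,d_r)$ takes any given value with probability at most $(2/\sqrt r)^r$.

Suppose that $\delta^+(R[X])\ge h$, where $h=\lceil N/2-\gamma\sqrt M\rceil$. Subtracting $h$ from every out-degree of $R[X]$ leaves nonnegative integers with sum $\binom N2-Nh\le L$, where $L=\lfloor\gamma M^{3/2}\rfloor$. So $(d_1,\dots,d_r)$ belongs to a fixed set of $\binom{L+r}r\le(e(L+r)/r)^r$ vectors. Consequently, for large $M$,
\[
\Pr\bigl(\delta^+(R[X])\ge h\bigr)\le\left(\frac{2e(L+r)}{r^{3/2}}\right)^r\le\left(2e\gamma K^{3/2}+\frac{2e}{\sqrt r}\right)^r<2^{-Kr}\le2^{-M}.\qedhere
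\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Put $N=\lceil(2s+12)/\alpha\rceil$, and let $M$ be the least multiple of $6$ with $M\ge\lfloor\alpha N\rfloor$. Then $M\ge2s+12$, and $N/M\to1/\alpha$ as $s\to\infty$. Apply Lemma~\ref{lem:fixed} with $\varepsilon=\frac12\min\{1/\alpha,1-1/\alpha\}$. There are at most $2^M$ sets of size $N$, so for large $s$ there is an outcome $R$ in which every such set $X$ satisfies
\[
\delta^+(R[X])<\frac N2-\gamma\sqrt M\le\frac s\alpha+7-\gamma\sqrt{2s}\le\frac s\alpha-\gamma\sqrt s.
\]
Deleting at most five vertices of $R$ leaves a tournament of order $\lfloor\alpha N\rfloor$. By \eqref{eq:degree}, its minimum out-degree is at least $M/2-6\ge s$. Hence we may take $c_\alpha=\gamma$.
\end{proof}

\subsection{The upper bound: minimizing a single function}

It remains to establish the first inequality in \eqref{eq:main}.

\begin{proposition}\label{prop:upper}
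For each real $\alpha>1$ and each integer $s\ge1$, we have $d(\alpha,s)\ge s/\alpha-71\sqrt s$.
\end{proposition}

This follows from the next lemma, which is \cite[Theorem~1.1]{HLX} with $71$ in place of $2^{15}$. We prove it from scratch.

\begin{lemma}\label{lem:select}
Let $D$ be a digraph on $M$ vertices with $\delta^+(D)\ge s\ge1$, and let $0\le n\le M$ be an integer. Then some set $X$ of $n$ vertices satisfies $|N^+(v)\cap X|\ge ns/M-71\sqrt s$ for every vertex $v$.
\end{lemma}

\begin{proof}
Put $V=V(D)$ and $p=n/M-70/\sqrt s$. If $p\le0$, any set of $n$ vertices will do. So assume that $0<p<1$, which implies $\sqrt s>70$. For $x\in[0,1]^V$, let
\[
y_v(x)=x(N^+(v))-ps+\sqrt s\qquad\text{and}\qquad G(x)=\sum_{u\in V}x_u(1-x_u).
\]
On the set of $x\in[0,1]^V$ for which all $y_v(x)$ are positive, define
\[
\Psi(x)=\sum_{v\in V}\frac s{y_v(x)^2}+\sqrt s\,\max\{x(V)-pM,\,0\}+40\sqrt{M\,G(x)}.
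\]
When every coordinate equals $p$, we have $y_v\ge\sqrt s$ and $G\le M/4$, so $\Psi\le21M$. As $\Psi$ is continuous and tends to infinity when some $y_v$ tends to $0$, it attains its minimum. From now on, let $x$ be a minimizer and write $y_v=y_v(x)$. Each of the three terms of $\Psi(x)$ is nonnegative, and hence at most $21M$. Let $F=\{u:0<x_u<1\}$ and $k=|F|$.

\begin{claim}\label{clm:few}
We have $k\le49M/\sqrt s$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose not. Then $k>49$, since $M\ge s$. Set
\[
\theta=\frac17\sqrt{\frac{sk}M}\qquad\text{and}\qquad\lambda=20\sqrt{\frac M{G(x)}},
\]
so that $\lambda$ is the derivative of $t\mapsto40\sqrt{Mt}$ at $t=G(x)$. From $\theta^2>\sqrt s>70$ and $0<G(x)\le k/4$ we get
\begin{equation}\label{eq:theta}
\theta>8\qquad\text{and}\qquad\theta\lambda\ge\frac{40}7\sqrt s.
\end{equation}
If a vector $\xi$ is supported on $F$, then $x+t\xi$ lies in the domain of $\Psi$ for all small $|t|$. We use this in two ways.

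First, increase all coordinates in $F$ at unit speed. Then $y_v$ grows at rate $|N^+(v)\cap F|$, while $x(V)$ and $G(x)$ grow at rate at most $k$. The right derivative of $\Psi$ is nonnegative, so
\begin{equation}\label{eq:first}
\sum_{v\in V}\frac{2s}{y_v^3}\,|N^+(v)\cap F|\le k(\sqrt s+\lambda).
\end{equation}

Second, call $v$ \emph{tight} if $y_v<\theta$. A tight vertex contributes more than $49M/k$ to the first term of $\Psi(x)$, so there are at most $3k/7$ of them. Let $U$ be the space of vectors $\xi$ supported on $F$ such that $\xi(V)=0$ and $\xi(N^+(v))=0$ for all tight $v$. Then $\dim U\ge4k/7-1\ge k/2$.

Move from $x$ along a unit vector $\xi\in U$. The middle term of $\Psi$ stays constant. The second derivative of $G$ is $-2$, so by concavity of the square root, the last term of $\Psi$ has second derivative at most $-2\lambda$ at $x$. The second derivative of $\Psi$ at $x$ is nonnegative, and therefore
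\[
2\lambda\le\sum_{v\in V}\frac{6s}{y_v^4}\,\xi(N^+(v))^2\le\frac3\theta\sum_{v\in V}\frac{2s}{y_v^3}\,\xi(N^+(v))^2,
\]
where the last step holds because tight vertices contribute nothing. Sum this inequality over an orthonormal basis of $U$. By Bessel's inequality, the numbers $\xi(N^+(v))^2$ add up to at most $|N^+(v)\cap F|$ for each $v$. Using \eqref{eq:first}, we obtain
\[
k\lambda\le2\lambda\dim U\le\frac3\theta\,k(\sqrt s+\lambda).
\]
Together with \eqref{eq:theta}, this gives $\theta\lambda\le3\sqrt s+3\lambda\le\bigl(\frac{21}{40}+\frac38\bigr)\theta\lambda=\frac9{10}\theta\lambda$, a contradiction.
\end{proof}

Let $X_0=\{u:x_u>0\}$. The bound on the middle term of $\Psi(x)$ and Claim~\ref{clm:few} show that
\[
|X_0|\le x(V)+k\le pM+\frac{21M}{\sqrt s}+\frac{49M}{\sqrt s}=n.
\]
Extend $X_0$ to a set $X$ of $n$ vertices. For every vertex $v$, the inequality $y_v>0$ yields
\[
|N^+(v)\cap X|\ge x(N^+(v))>ps-\sqrt s=\frac{ns}M-71\sqrt s.\qedhere
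\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Apply Lemma~\ref{lem:select} to a digraph $D$ of order $M=\lfloor\alpha n\rfloor$ with $\delta^+(D)\ge s$. Since $n/M\ge1/\alpha$, the resulting set $X$ satisfies $\delta^+(D[X])\ge s/\alpha-71\sqrt s$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:digraph}]
Since $d(\alpha,s)\le d_T(\alpha,s)$, Propositions~\ref{prop:lower} and~\ref{prop:upper} give \eqref{eq:main}, which contains both statements.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAR} I. Adler, N. Alon and S. M. Ross, On the maximum number of Hamiltonian paths in tournaments, \emph{Random Structures Algorithms} 18 (2001), 291--296.

\bibitem{Alon} N. Alon, Splitting digraphs, \emph{Combin. Probab. Comput.} 15 (2006), 933--937.

\bibitem{ABB} N. Alon, J. Bang-Jensen and S. Bessy, Out-colourings of digraphs, \emph{J. Graph Theory} 93 (2020), 88--112.

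\bibitem{BLV} N. Bansal, A. Laddha and S. S. Vempala, A unified approach to discrepancy minimization, arXiv:2205.01023, 2022.

\bibitem{BSS} J. Batson, D. A. Spielman and N. Srivastava, Twice-Ramanujan sparsifiers, \emph{SIAM J. Comput.} 41 (2012), 1704--1721.

\bibitem{Chen} B. Chen, New results on a problem of Alon, \emph{Discrete Math.} 348 (2025), 114337.

\bibitem{CW} B. Chen and L. Wang, Prescribed-order subdigraphs with large minimum out-degree, arXiv:2608.09728, 2026.

\bibitem{Friedland} O. Friedland, Variational sparsification, functional Helly theorems, and distance to the cube, arXiv:2610.36917, 2026.

\bibitem{GFL} S. Guo, E. X. Fang and J. Lu, Vector balancing via directional total variation, arXiv:2609.11189, 2026.

\bibitem{HLX} Y. Hao, J. Liu and Z. Xu, A square-root bound on the minimum out-degree deficit in prescribed-order subdigraphs, arXiv:2612.16770, 2026.

\bibitem{KL} S. R. Karingula and S. Lovett, An elementary proof of the Koml\'os conjecture, arXiv:2609.20979, 2026.

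\bibitem{Kathuria} T. Kathuria, A walk from free probability to matrix discrepancy II: Weaver's problem and the Kadison--Singer conjecture, arXiv:2609.18913, 2026.

\bibitem{LRR} A. Levy, H. Ramadas and T. Rothvoss, Deterministic discrepancy minimization via the multiplicative weight update method, in \emph{Proc. IPCO 2017}, 380--391.

\bibitem{Lovasz} L. Lov\'asz, On decomposition of graphs, \emph{Studia Sci. Math. Hungar.} 1 (1966), 237--238.

\bibitem{LM} S. Lovett and R. Meka, Constructive discrepancy minimization by walking on the edges, \emph{SIAM J. Comput.} 44 (2015), 1573--1582.

\bibitem{Matousek} J. Matou\v{s}ek, On the signed domination in graphs, \emph{Combinatorica} 20 (2000), 103--108.

\bibitem{McKay} B. D. McKay, The asymptotic numbers of regular tournaments, Eulerian digraphs and Eulerian oriented graphs, \emph{Combinatorica} 10 (1990), 367--377.

\bibitem{PV} L. Pesenti and A. Vladu, Discrepancy minimization via regularization, in \emph{Proc. SODA 2023}, 1734--1758.

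\bibitem{Spencer} J. Spencer, Six standard deviations suffice, \emph{Trans. Amer. Math. Soc.} 289 (1985), 679--706.

\bibitem{Steiner} R. Steiner, Subdigraphs of prescribed size and out-degree, \emph{J. Graph Theory} 105 (2024); arXiv:2210.12699.

\bibitem{Stiebitz} M. Stiebitz, Decomposing graphs under degree constraints, \emph{J. Graph Theory} 23 (1996), 321--324.

\bibitem{Yang} D. Yang, Y. Bai, G. Wang and J. Wu, On splitting digraphs, \emph{European J. Combin.} 71 (2018), 174--179.

\end{thebibliography}

\end{document}
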